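\documentclass[aps,prl,twocolumn,floatfix,reprint]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}
\title{Electron states with controlled error in a general background electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analytical studies of QED in tightly focused laser pulses rest on approximate solutions of the Dirac equation whose accuracy has only been estimated. Here, we construct electron states in a field of general space-time structure to all orders, using only derivatives of the field and integrals along straight lines. We prove a bound with explicit constants on their distance from the exact states. The electron mass and energy, the field strength, and the pulse duration enter the bound only through a focusing parameter $\kappa$ and a diffraction parameter $\delta$. For analytic fields with $\kappa\le 1/24$, the series for the action converges and the error can be made exponentially small in $1/\delta$. The bound also shows that the known first-order ultrarelativistic states generically require $\kappa^3\ll\delta$, which is much stronger than the usual condition of small deflection. Finally, we prove that a finite composition of the new states remains exponentially accurate where classical trajectories cross.
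\end{abstract}

\maketitle

QED is much less well tested in strong background fields than in vacuum. The relevant field scale is $F_{cr}=m^2/\hbar|e|=1.3\times10^{16}\;\text{V/cm}$, where $m$ and $e<0$ are the mass and the charge of the electron and $c=1$. This scale is out of reach in the laboratory frame, but an ultrarelativistic electron crossing an intense laser pulse can experience it in its rest frame \cite{Reviews}. Such collisions were first studied at SLAC \cite{SLAC}, and new campaigns aim at precision measurements \cite{LUXE}.

Predictions for these experiments require solutions of the Dirac equation in the laser field. The exact Volkov solutions \cite{Volkov} apply to plane waves, whereas the highest intensities are reached by tight focusing. Di Piazza \cite{DP14} obtained explicit Wentzel-Kramers-Brillouin (WKB) states in a general field, to first order in the inverse electron energy $1/\varepsilon$. He argued that for short optical pulses they hold whenever $m\xi\ll\varepsilon$, where $\xi=|e|F_0/m\omega_0$ for a pulse of amplitude $F_0$ and frequency $\omega_0$. These states have since been extended to propagators \cite{DP15} and applied to photon emission and pair production \cite{DP1617}.

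In this Letter we construct such states to all orders and prove how close they are to the exact ones. No classical trajectory has to be computed. The error bound has numerical constants and involves no derivative of the potential along the path of the electron, so that it is uniform in the field strength seen in the electron's rest frame. It also identifies the condition under which the first-order states are accurate. We then extend the construction beyond caustics, where any WKB function with a single phase breaks down.

The closest earlier results are the following. It was observed in Ref.~\cite{DP15} that higher orders of the action can be generated from the light-cone Hamilton-Jacobi equation. In Ref.~\cite{DP21}, WKB states were built on the exact classical trajectories, with a formal scheme for higher orders in $\hbar$. Torgrimsson \cite{Torgrimsson} has recently solved the light-front Dirac equation numerically, in the gauge used below and with a similar rescaling, and has recovered the local Volkov states at leading order. Formal eikonal expansions are known in potential scattering and in QCD \cite{Eikonal}, and special backgrounds beyond plane waves have been treated in Refs.~\cite{Special}. To our knowledge, none of these works bounds the error of the wave function in a general field. The mathematical literature contains high-energy limits of the scattering operator \cite{HighEnergy} and semiclassical approximations, also beyond caustics \cite{Semiclassical}. The latter are based on the exact classical flow and have unspecified constants. We borrow four known ideas: Cauchy's majorants \cite{CH}, energy estimates on null surfaces \cite{Goursat}, optimal truncation \cite{Optimal}, and time slicing \cite{Fujiwara}.

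We begin with the classical problem. Let $\bm n$ be the unit vector along $z$, and set $\tau=(t+z)/2$, $\phi=t-z$, $\bm r=(\phi,\bm x_\perp)$, and $\bm\nabla=\partial/\partial\bm x_\perp$. For a four-vector we write $v_+=(v^0+v_z)/2$ and $v_-=v^0-v_z$. We work in the slab $0\le\tau\le T$ and in the gauge $A_-=0$. The field is then described by the smooth functions $\bm K=-e\bm A_\perp$ and $k=-eA_+$. If it vanishes for $\tau\le0$, one can take
\begin{equation}
\bm K=e\!\int_0^\tau\! d\tau'(\bm E_\perp+\bm n\times\bm B),\quad k=e\!\int_0^\tau\! d\tau'E_z .
\end{equation}
Here and below, all integrals over $\tau'$ are at fixed $\bm r$. For an electron with initial canonical momenta $p_+$ and $\bm p_\perp$, we put $\bm\pi_0=\bm p_\perp+\bm K$ and $P_0=p_++k$.

Let $w$ be a length and $\ell=w^2/T$. By $|\partial^dG|$ we denote the largest norm of a $d$-fold derivative of $G$ along unit vectors in the coordinates $(\phi/\ell,\bm x_\perp/w)$. We assume that, throughout the slab and for $1\le d\le M$,
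\begin{equation}
\label{hyp}
\begin{aligned}
\sqrt{m^2+\bm\pi_0^2}&\le a, & P_0&\ge p_*>0,\\
|\partial^d\bm K|&\le a\,d!, & |\partial^dk|&\le (T/w)\,a\,d! .
\end{aligned}
\end{equation}
For a counterpropagating laser pulse, $a\sim m\sqrt{1+\xi^2}$, $p_*\approx\varepsilon$, and $w$ is a fraction of the waist. Analytic profiles, such as Gaussian or band-limited ones, allow $M=\infty$. The two parameters of the problem are
\begin{equation}
\kappa=\frac{aT}{p_*w},\qquad \delta=\frac{\hbar T}{p_*w^2}.
\end{equation}
They measure the transverse displacement of the electron and its diffraction, respectively, on the scale $w$. Both are invariant under boosts along $\bm n$. They are small at high energy, but also at any energy if the focusing is weak enough.

We write the action as $S=-p_+\phi+\bm p_\perp\cdot\bm x_\perp+s$ and define $\bm\pi=\bm\pi_0+\bm\nabla s$ and $P=P_0-\partial_\phi s$. The Hamilton-Jacobi equation is
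\begin{equation}
\label{HJ}
Y\equiv\partial_\tau s+\frac{m^2+\bm\pi^2}{2P}=0 .
\end{equation}
We expand $s=\sum_{j\ge1}s_j$, where $s_j$ contains $j-1$ derivatives. With $s_j=-\int_0^\tau d\tau'h_j$ and $\bm\pi_j=\bm\nabla s_j$, this gives $h_1=(m^2+\bm\pi_0^2)/2P_0$ and, for $j\ge2$,
\begin{equation}
\label{hj}
h_j=\frac1{P_0}\bigg[\frac12\sum_{i=0}^{j-1}\bm\pi_i\cdot\bm\pi_{j-1-i}+\sum_{i=1}^{j-1}h_i\,\partial_\phi s_{j-i}\bigg].
\end{equation}
We show in the Supplemental Material (SM) that, for $\kappa\le1/24$ and $j\le M+1$,
\begin{equation}
\label{sj}
\frac{|s_j|}{\hbar}\le\frac{(12\kappa)^{j+1}}{24\,j\,\delta}.
\end{equation}
If $M=\infty$, the series converges together with its derivatives to an exact solution of Eq.~(\ref{HJ}).

We now turn to the quantum problem. We choose the Dirac matrices $\alpha_z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\beta=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and $\bm\alpha_\perp=\left(\begin{smallmatrix}0&-i\bm\sigma\\ i\bm\sigma&0\end{smallmatrix}\right)$, with $\bm\sigma=(\sigma_1,\sigma_2)$. For $\psi=(\chi,\zeta/2)$ and $D=\bm\sigma\cdot\bm\nabla$, the Dirac equation takes the light-front form \cite{KS,Torgrimsson}
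\begin{equation}
\label{Dirac}
\begin{aligned}
i\hbar\partial_\tau\chi&=\tfrac12(m-i\bm\sigma\cdot\bm K-\hbar D)\zeta,\\
(i\hbar\partial_\phi+k)\zeta&=(m+i\bm\sigma\cdot\bm K+\hbar D)\chi .
\end{aligned}
\end{equation}
Fix two integers $N\ge1$ and $n\ge0$. From now on $s=\sum_{j=1}^Ns_j$, and $S$, $\bm\pi$, $P$, and $b=(m+i\bm\sigma\cdot\bm\pi)/P$ are computed from this finite sum. Our states are
\begin{equation}
\label{state}
\begin{pmatrix}\chi_{N,n}\\ \zeta_{N,n}\end{pmatrix}=e^{iS/\hbar}\sum_{j=0}^n\begin{pmatrix}u_j\\ v_j\end{pmatrix},
\end{equation}
where $u_0=f(\bm r)$ is the initial two-spinor, $v_{-1}=0$, and
\begin{equation}
\label{rec}
\begin{aligned}
W_j&=Du_j-i\partial_\phi v_{j-1},\\
v_j&=b\,u_j+\hbar W_j/P,\\
u_{j+1}&=-\frac i2\int_0^\tau d\tau'\,(b^\dag W_j-Dv_j).
\end{aligned}
\end{equation}
If $f$ is constant and the field depends only on $\tau$, the state with $N=1$ and $n=0$ is exact, and for $k=0$ it is the Volkov state. In a general field and for constant $f$, the leading term of $u_1$ is $-(2p_+)^{-1}\int_0^\tau d\tau'(\bm\nabla\cdot\bm K-ie\sigma_3B_z)f$. Dropping all terms beyond $1/p_+$ in the action and in the spinor thus returns the states of Refs.~\cite{DP14,DP15}.

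We compare Eq.~(\ref{state}) with the exact solution $(\chi,\zeta)$ that has the same $\chi$ at $\tau=0$ and receives no additional flux from $\phi\to-\infty$. For constant $f$ and a localized field that vanishes at $\tau\le0$, this is the exact in-state. The error is measured by its largest probability flux through a light front within the slab,
\begin{equation}
\label{E}
\begin{split}
E^2=\frac1{\ell w^2}\max\Big\{&\sup_\tau\int d\phi\,d^2x_\perp|\chi-\chi_{N,n}|^2,\\
&\sup_\phi\frac12\int d\tau\,d^2x_\perp|\zeta-\zeta_{N,n}|^2\Big\}.
\end{split}
\end{equation}
It controls all four components, as needed in QED vertices. Localization is described by a weight $g(\bm r)\ge0$. We require that $\bar g(\phi)=(\int g^2d^2x_\perp/w^2)^{1/2}$ vanish at infinity, and we denote by $\|g\|$ the larger of $\int\bar g\,d\phi/\ell$ and $(\int\bar g^2d\phi/\ell)^{1/2}$. We treat two cases:

(i) Wave packets: $|\partial^df|\le g\,d!$ for $0\le d\le M$. The field need not decay in $\bm r$.

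(ii) States of definite momentum: $f$ is a constant unit spinor, $g\le1$, and the second line of Eq.~(\ref{hyp}) holds with an extra factor $g$ on the right-hand sides.

Our main result, proved in the SM, is the following. \emph{Let Eq.~(\ref{hyp}) hold with $M\ge N+2n+2$, let $\kappa\le1/24$, and let $\Lambda\equiv18\kappa+48(n+1)\delta\le7/8$. Then, in both cases,}
\begin{equation}
\label{main}
E\le\|g\|\left[\frac{2\,(12\kappa)^{N+2}}{\delta}+23\,(n+2)\,\Lambda^{n+1}\right].
\end{equation}
If $M=\infty$ and $\delta\le1/768$, we may take $N=n=\lfloor1/(384\delta)\rfloor-1$. Since $\ln(8/7)/384>1/3000$, we obtain
\begin{equation}
\label{expo}
E\le C\|g\|\,e^{-1/(3000\,\delta)},
\end{equation}
with an absolute constant $C$. Much lower orders suffice in practice. Consider a pulse obeying Eq.~(\ref{hyp}) with $a=11\;\text{MeV}$, $T=4.5\;\mu\text{m}$, $w=1.5\;\mu\text{m}$, and $p_*=16.5\;\text{GeV}$. Then $\kappa=2\times10^{-3}$ and $\delta\approx2.4\times10^{-11}$, and Eq.~(\ref{main}) guarantees $E<2\times10^{-5}\|g\|$ for $N=8$ and $n=4$.

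In this example $m\xi/\varepsilon<10^{-3}$, and yet $\kappa^3/\delta\approx300$. The first term of Eq.~(\ref{main}) is therefore large for $N=1$, and this is not a defect of the proof. The action of Ref.~\cite{DP14} omits the term $\Theta/p_+^2$, where
\begin{equation}
\label{Theta}
\Theta=\frac12\int_0^\tau\! d\tau'\Big[k\,(m^2+\bm\pi_0^2)+\bm\pi_0\cdot\bm\nabla\!\int_0^{\tau'}\!d\tau''\bm\pi_0^2\Big].
\end{equation}
Let $p_+\to\infty$ with $\hbar p_+^2$, and hence asymptotically $\kappa^3/\delta$, held fixed. Then $m\xi/\varepsilon\to0$, but the $L^2$ distance between the first-order state and the exact one tends to the norm of $\exp(i\Theta/\hbar p_+^2)-1$ (see the SM). Unless $\Theta$ vanishes, the first-order states are thus accurate only if $\Theta/\hbar p_+^2$ is small. For a given pulse shape this means $\kappa^3\ll\delta$, that is, $a^3T^2\ll\hbar\varepsilon^2w$. This statement concerns the wave functions. It need not affect leading-order inclusive probabilities \cite{DP1617}, in which much of the phase can cancel.

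Negative-energy states follow by reversing the signs of $p_+$ and $\bm p_\perp$, since the proof uses only $|P_0|\ge p_*$. Out-states follow by starting all integrals at $\tau=T$ and imposing the flux condition at $\phi\to+\infty$. If the field vanishes for $\tau\ge T$, then $\bm K=\bm\nabla\Gamma$ and $k=-\partial_\phi\Gamma$ there, for some function $\Gamma(\bm r)$. The state is continued by multiplying the Fourier transform of $e^{i\Gamma/\hbar}\chi_{N,n}(T)$ by $\exp[-i(m^2+\bm q_\perp^2)(\tau-T)/2\hbar q_+]$. This step is exact and unitary. The bound on $\chi-\chi_{N,n}$ therefore persists at all later times, including at the caustics that a focused pulse produces downstream.

Trajectories can also cross inside the field if $\kappa$ is not small. We then cut the slab at $\tau_j=jT/J$. Let $\tilde\Phi(p)$ be the Fourier transform of a two-spinor $\Phi(\bm r)$, with $p=(p_+,\bm p_\perp)$, and define
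\begin{equation}
\label{Vj}
(\mathcal V_j\Phi)(\bm r)=\int_{\mathcal P_j}\frac{d^3p}{(2\pi\hbar)^3}\,\chi_{N,n}(\tau_j,\bm r).
\end{equation}
Here the state has momentum $p$ and starts at $\tau_{j-1}$ with $f=\tilde\Phi(p)$. The compact sets $\mathcal P_j$ are given in the SM. With $\partial_r$ denoting unscaled derivatives, assume that $|\bm K|$, $|k|$, $w_1|\partial_r\bm K|$, and $w_1|\partial_rk|$ are at most $a_1>0$. Assume also that the field is analytic and localized: $|\partial_r^d\bm K|+|\partial_r^dk|\le C^{d+1}d!\,g$ for all $d\ge0$, with $g\le1$ an integrable weight of finite $\|g\|$.

Our second result is the following. \emph{Let $\chi(0)=\Phi$ have momenta in a compact set $\mathcal P_1$ on which $p_+\ge p_0>0$ and $a_1+\sqrt{m^2+\bm p_\perp^2}\le a_0$, and suppose that}
\begin{equation}
\label{cond}
\frac{a_0}{p_0}\exp\left(\frac{2a_1T}{p_0w_1}\right)\le\frac13 .
\end{equation}
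\emph{Then there are an integer $J$ and constants $C',c'>0$, independent of $\hbar$ and $\Phi$, such that for small $\hbar$ and suitable $N=n$}
\begin{equation}
\label{second}
\|\chi(T)-\mathcal V_J\cdots\mathcal V_1\Phi\|_2\le C'e^{-c'/\hbar}\|\Phi\|_2 .
\end{equation}
The exponent in Eq.~(\ref{cond}) measures the focusing of the trajectories, and it can be arbitrarily large when $a_0/p_0$ is small. No assumption is made on the presence or the type of caustics.

Some limitations remain. The constants in Eq.~(\ref{second}), unlike those in Eq.~(\ref{main}), have not been computed. Neither result covers large-angle deflection by a tightly focused field, for which the formal states of Ref.~\cite{DP21} are available.

\appendix

\section{Supplemental Material}

We measure $\tau$, $\phi$, and $\bm x_\perp$ in units of $T$, $\ell$, and $w$. We measure $p_+$ and $k$ in units of $p_*$, transverse momenta and $m$ in units of $p_*w/T$, and $\zeta$ in units of $w/T$. Equations (\ref{HJ}), (\ref{hj}), and (\ref{Dirac})--(\ref{E}) keep their form, with $T=w=\ell=p_*=1$, $a=\kappa$, and $\hbar=\delta$.

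We first bound a solution by its sources. Add $R_1$ and $R_2$ to the right-hand sides of the two equations (\ref{Dirac}). Since $m$, $\bm K$, and $k$ are real, they drop out of the continuity equation
\begin{equation}
\begin{split}
\partial_\tau|\chi|^2+\tfrac12\partial_\phi|\zeta|^2&-\bm\nabla\cdot\text{Im}(\zeta^\dag\bm\sigma\chi)\\
&=\delta^{-1}\,\text{Im}(2\chi^\dag R_1+\zeta^\dag R_2).
\end{split}
\end{equation}
Let $E[\chi,\zeta]$ be the norm used in Eq.~(\ref{E}). We call a pair admissible if this norm is finite and $\int d\tau\,d^2x_\perp|\zeta|^2\to0$ as $\phi\to-\infty$. For an admissible solution, integrate over $0<\tau<\tau_1$, $\phi<\phi_1$, and all $\bm x_\perp$. The left-hand side gives the sum of the fluxes through $\tau=\tau_1$ and $\phi=\phi_1$, both nonnegative. The Cauchy-Schwarz inequality then gives $E^2\le\|\chi(0)\|_2^2+E\mathcal R$, where
\begin{equation}
\label{calR}
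\mathcal R=\frac2\delta\int d\tau\|R_1\|_{L^2(\phi,\bm x_\perp)}+\frac{\sqrt2}\delta\int d\phi\|R_2\|_{L^2(\tau,\bm x_\perp)} .
\end{equation}
Hence
\begin{equation}
\label{stab}
E[\chi,\zeta]\le\|\chi(0)\|_2+\mathcal R .
\end{equation}
The usual mollification extends this to weak solutions, so admissible solutions are unique.

They also exist. For zero data and smooth sources of compact support inside the slab, the retarded solution of the Dirac equation \cite{CH} vanishes at $\tau=0$ and for large negative $\phi$. The argument above, applied first with $\phi$ bounded from above, shows that it is admissible. All sources with $\mathcal R<\infty$ follow by density. Smooth data $\Phi$ of compact support reduce to this case by subtracting $(\Phi,0)$, and all $L^2$ data again follow by density. In particular, the source-free evolution of $\chi$ is a contraction in $L^2$.

Next we compute the sources produced by the state (\ref{state}). Let $u=\sum_{j\le n}u_j$, $v=\sum_{j\le n}v_j$, and $Q=m+i\bm\sigma\cdot\bm\pi$. Omitting the factor $e^{iS/\delta}$,
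\begin{align}
R_1&=i\delta\partial_\tau u-(\partial_\tau s)u-\tfrac12(Q^\dag-\delta D)v,\\
R_2&=(P+i\delta\partial_\phi)v-(Q+\delta D)u .
\end{align}
Equation (\ref{rec}) gives $Pv_j=Qu_j+\delta W_j$ and $\sum_{j\le n}W_j=Du-i\partial_\phi(v-v_n)$. Since $Q^\dag Q=m^2+\bm\pi^2$, it also gives
\begin{equation}
\tfrac12(Q^\dag-\delta D)v_j=\frac{m^2+\bm\pi^2}{2P}u_j+i\delta\partial_\tau u_{j+1}.
\end{equation}
The sums telescope, and with $Y$ from Eq.~(\ref{HJ}) we find exactly
\begin{equation}
\label{res}
R_1=-Yu-i\delta\,\partial_\tau u_{n+1},\qquad R_2=i\delta\,\partial_\phi v_n .
\end{equation}
The exact state of the main text is Eq.~(\ref{state}) minus the admissible solution with these sources and zero data. Thus $E\le\mathcal R$.

We estimate Eq.~(\ref{res}) at one point $\bm r_0$ at a time. For a power series $\mathcal G(y)$ with nonnegative coefficients, we write $G\prec\mathcal G$ if
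\begin{equation}
|\partial^dG(\tau,\bm r_0)|\le\mathcal G^{(d)}(\tau/2)
\end{equation}
for $0\le\tau\le1$ and all orders $d$ needed. The sources contain at most $N+2n+1$ derivatives of the field and $2n+2$ of $f$, so only orders up to $M$ are used. The relation $\prec$ respects sums and, by the Leibniz rule, products. It has three further properties:

(a) If $G\prec\mathcal G$, then $\partial_\phi G\prec\mathcal G'$ and $DG\prec2\mathcal G'$. For real scalar $G$, also $\bm\nabla G\prec\mathcal G'$.

(b) If $G\prec\mathcal G'$, then $\int_0^\tau G\,d\tau'\prec2\mathcal G$, because $\int_0^\tau\mathcal G^{(d+1)}(\tau'/2)d\tau'\le2\mathcal G^{(d)}(\tau/2)$.

(c) If $G\prec\mathcal G$, $\mathcal G(1/2)<1$, and $|c(\tau)|\ge1$, then $1/(c+G)\prec1/(1-\mathcal G)$, by the geometric series.

We apply these rules first to the action. With $X=\kappa/(1-y)$, Eq.~(\ref{hyp}) gives $(m,\bm\pi_0)\prec X$ and $k(\tau,\bm r)-k(\tau,\bm r_0)\prec X$. By (c), $1/P_0\prec1/(1-X)$. If $h_i\prec H_i$, then (a) and (b) give $\bm\pi_i,\partial_\phi s_i\prec B_i\equiv2H_i$. Set $B_0=X$. By induction, $h_j\prec H_j$ for all $j\ge1$, where
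\begin{equation}
\label{Hj}
(1-X)H_j=\frac12\sum_{i=0}^{j-1}B_iB_{j-1-i}+\sum_{i=1}^{j-1}H_iB_{j-i}.
\end{equation}
Each $H_j$ is a power series in $X$ with nonnegative coefficients that starts at $X^{j+1}$. The sum $H=\sum_jH_j$ obeys
\begin{equation}
\label{Heq}
H=\tfrac12B^2+HB,\qquad B=X+2H,
\end{equation}
and so
\begin{equation}
H=\tfrac18\big(1-3X-\sqrt{1-6X+X^2}\big).
\end{equation}
This series has radius of convergence $3-2\sqrt2>1/6$, and $H=1/24$ at $X=1/6$. Therefore
\begin{equation}
\label{tail}
\sum_{j>N}H_j\le\frac{(6X)^{N+2}}{24}\qquad(N\ge0,\;X\le1/6).
\end{equation}
At $y=\tau/2$ we have $X\le2\kappa\le1/12$ and
\begin{equation}
\label{intX}
\int_0^1(6X)^{j+1}d\tau\le\frac{(12\kappa)^{j+1}}{j}.
\end{equation}
This proves Eq.~(\ref{sj}). For $M=\infty$ the differentiated series converge as well, since $X\le1/6$ up to $y=3/4$.

Equation (\ref{Heq}) implies $B/(1-B)=X+4H$. The coefficient of $X^l$ in $H$ is at most $6^l/24$, and it vanishes for $l<2$. Hence $X+4H$ is dominated, coefficient by coefficient, by
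\begin{equation}
\theta\equiv\frac X{1-6X}=\kappa Z,\qquad Z=\frac1{1-6\kappa-y}.
\end{equation}
Since $(m,\bm\pi)\prec B$ and, by (c), $1/P\prec1/(1-B)$, we obtain
\begin{equation}
b,\,b^\dag\prec\theta,\qquad 1/P\prec1+\theta .
\end{equation}
For $0\le y\le1/2$ we have $Z\le4$ and $\theta\le4\kappa\le1/6$.

With $h=\sum_{j\le N}h_j$, the defect of the action satisfies $PY=(m^2+\bm\pi^2)/2+h\,\partial_\phi s-hP_0$. The terms with fewer than $N$ derivatives cancel by the definition of the $h_j$. The remaining ones are among the terms in the bracket of Eq.~(\ref{hj}) with $j>N$. Thus $|Y|\le\frac76\sum_{j>N}H_j$, which tends to zero as $N\to\infty$. Equations (\ref{tail}) and (\ref{intX}) give
\begin{equation}
\label{Ybound}
\int_0^1d\tau\sup_{\bm r}|Y|\le\frac{7\,(12\kappa)^{N+2}}{144\,(N+1)} .
\end{equation}

We now estimate the spinors, starting with case (i). Then $f\prec U_0\equiv gZ$, with $g=g(\bm r_0)$. Set $V_{-1}=0$ and
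\begin{equation}
\begin{aligned}
V_j&=\theta U_j+\delta(1+\theta)(2U_j'+V_{j-1}'),\\
U_{j+1}&=2\theta U_j+\theta V_{j-1}+2V_j .
\end{aligned}
\end{equation}
Suppose that $u_j\prec U_j$ and $v_{j-1}\prec V_{j-1}$. Then $W_j\prec2U_j'+V_{j-1}'$ and $v_j\prec V_j$. Moreover,
\begin{equation}
\partial_\tau u_{j+1}\prec\theta U_j'+\tfrac12\theta V_{j-1}'+V_j',
\end{equation}
and the right-hand side is dominated by $U_{j+1}'/2$. By (b), $u_{j+1}\prec U_{j+1}$, which closes the induction.

The $U_j$ and $V_j$ are polynomials in $Z$ with nonnegative coefficients, and $V_{j-1}$ is dominated by $U_j/2$. Since $Z'=Z^2$, the degree of $U_j$ is at most $2j+1$, so that $U_j'\le(2j+1)ZU_j$. For $0\le y\le1/2$ and $j\le n$ it follows that
\begin{equation}
\label{ratio}
U_{j+1}\le\Big[\tfrac92\theta+5\delta(1+\theta)(2j+1)Z\Big]U_j\le\Lambda U_j .
\end{equation}
Hence $U_j\le4g\Lambda^j$ for $j\le n+1$, and $|u|\le32g$. In addition,
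\begin{align}
|\partial_\tau u_{n+1}|&\le\tfrac12U_{n+1}'(\tau/2),\label{du}\\
|\partial_\phi v_n|&\le\tfrac12U_{n+1}'(\tau/2)\le8(2n+3)g\Lambda^{n+1}.
\end{align}
The right-hand side of Eq.~(\ref{du}) is $g$ times a function of $\tau$ alone, and its integral over $\tau$ is at most $4g\Lambda^{n+1}$. Inserting these bounds and Eq.~(\ref{Ybound}) into Eq.~(\ref{calR}), we find
\begin{equation}
\frac{\mathcal R}{\|g\|}\le\frac{28\,(12\kappa)^{N+2}}{9(N+1)\,\delta}+\big[8+8\sqrt2\,(2n+3)\big]\Lambda^{n+1}.
\end{equation}
This implies Eq.~(\ref{main}).

In case (ii) the same estimates hold with $U_0=Z$, and the factor $g$ is recovered as follows. Replace $\bm K$ by
\begin{equation}
\bm K(\tau,\bm r_0)+\lambda\,\frac{\bm K(\tau,\bm r)-\bm K(\tau,\bm r_0)}{g(\bm r_0)},
\end{equation}
and likewise $k$. Every quantity above, evaluated at $\bm r_0$, becomes a power series in $\lambda$. The product rule and (a)--(c) remain valid if each norm is replaced by the sum of the norms of the coefficients, and so do all our bounds. At $\lambda=0$ the field does not depend on $\bm r$, and the sources (\ref{res}) vanish. At the actual value $\lambda=g(\bm r_0)\le1$ they are therefore at most $g(\bm r_0)$ times their bounds. (If $g(\bm r_0)=0$, they vanish at $\bm r_0$.) This proves Eq.~(\ref{main}) in case (ii).

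The same argument supplies a factor $g$ in the bounds on $s-s_1$, $\partial s$, $u-f$, $v-bf$, and their derivatives. In both cases, then, two states of different orders differ by an admissible pair. By uniqueness, the exact state does not depend on $N$ and $n$.

To justify the statement below Eq.~(\ref{Theta}), consider case (ii) with a fixed field such that $|\bm K|$ and $|k|$ are also $O(g)$. Take $p_*=p_+-\sup|k|$. As $p_+\to\infty$ at fixed $\hbar p_+^2$, the parameters $\kappa$, $\delta$, and $\kappa^4/\delta$ all tend to zero. By Eq.~(\ref{main}), $\|\chi-\chi_{2,1}\|_2\to0$. In ordinary units, Eq.~(\ref{hj}) gives
\begin{equation}
s_1+s_2=-\int_0^\tau\! d\tau'\frac{m^2+\bm\pi_0^2}{2p_+}+\frac{\Theta}{p_+^2}+O\Big(\frac{g}{p_+^3}\Big),
\end{equation}
where the first term is that of Ref.~\cite{DP14} and $\Theta=O(g)$. The spinor factors of $\chi_{2,1}$ and of the first-order state are both $f+O(\kappa g)$. The distance between the two states therefore tends to $\|\exp(i\Theta/\hbar p_+^2)-1\|_2$, as claimed.

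It remains to prove Eq.~(\ref{second}), for which we return to ordinary units. Let $\Delta=T/J$, $\nu=a_1/p_0w_1$, and $\rho_j=a_0(1+2\nu\Delta)^{j-1}$. Let $\mathcal P_j$ be the set of momenta at distance at most $\rho_j-a_0$ from $\mathcal P_1$. By Eq.~(\ref{cond}), $\rho_j\le p_0/3$. For $p\in\mathcal P_j$ we thus have $\sqrt{m^2+\bm\pi_0^2}\le\rho_j$ and $P_0\ge p_0-\rho_j\ge2p_0/3$.

We apply Eq.~(\ref{hyp}) with $a=p_0/3$, $p_*=2p_0/3$, a length $w_*$, and a duration $T_*=w_*/12$, so that $\kappa=1/24$. For small enough $w_*$, the assumptions of case (ii) hold with $M=\infty$. We take $\Delta\le T_*$ and choose $N=n$ as in Eq.~(\ref{expo}). That bound then holds on each slice, uniformly in $p\in\mathcal P_j$.

Let $\mathcal U_j$ be the exact evolution across slice $j$, and let $\Pi_j$ project onto momenta in $\mathcal P_j$. The exact states of definite momentum differ from free plane waves by admissible pairs. Their superposition over $\mathcal P_j$ is therefore admissible, and by uniqueness it gives $\mathcal U_j\Pi_j\Phi$. The Cauchy-Schwarz inequality in $p$ and Plancherel's theorem now yield
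\begin{equation}
\label{op}
\|\mathcal U_j\Pi_j-\mathcal V_j\|\le C\hbar^{-3/2}e^{-c/\hbar}.
\end{equation}
Here and below, $C$ and $c$ are positive constants independent of $\hbar$.

We next show that $\mathcal V_j$ transfers almost nothing out of $\mathcal P_{j+1}$. For $p\in\mathcal P_j$,
\begin{equation}
|\partial_rh_1|\le\frac{a_1}{w_1}\frac{\rho_j}{P_0}\Big(1+\frac{\rho_j}{2P_0}\Big)\le\frac{15}8\nu\rho_j .
\end{equation}
Stretching a slice in $\tau$ from length $\Delta$ to length $T_*$ preserves Eq.~(\ref{hyp}) and multiplies $s_i$ by $(T_*/\Delta)^i$. The bounds $|\partial s_i|\le2H_i$ for the stretched field then give $|\partial_r(s-s_1)|\le C\Delta^2$, with $C$ independent of $N$ and $\Delta$. We can thus fix $J$ so large that
\begin{equation}
\label{margin}
\sup|\partial_rs|\le\tfrac{31}{16}\nu\rho_j\Delta<2\nu\rho_j\Delta=\rho_{j+1}-\rho_j .
\end{equation}

Let $\tilde s$ be $s$ minus its field-free value. The state $\chi_{N,n}$ is the free plane wave, whose momentum lies in $\mathcal P_{j+1}$, plus the free phase factor times $F=e^{i\tilde s/\hbar}u-f$. The estimate (\ref{ratio}) holds with a ratio below one also slightly beyond $y=1/2$. By Taylor's formula, $\tilde s$ and $u-f$ therefore extend analytically to a tube around real $\bm r$ whose width does not depend on $\hbar$. In this tube they are bounded by $Cg(\text{Re}\,\bm r)$. Since $\tilde s$ is real for real $\bm r$,
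\begin{equation}
|F(\bm r+i\bm\eta)|\le\frac{Cg(\bm r)}{\hbar}\,e^{(|\bm\eta|\sup|\partial_rs|+C|\bm\eta|^2)/\hbar}.
\end{equation}
We shift the contour in the Fourier integral of $F$ by $i\bm\eta$, in the direction that damps the Fourier exponential. The amplitude at momentum $q$ is then at most
\begin{equation}
\frac C\hbar\exp\Big[-\frac{|\bm\eta|}\hbar\big(|q-p|-\sup|\partial_rs|-C|\bm\eta|\big)\Big].
\end{equation}
For $q\notin\mathcal P_{j+1}$ we have $|q-p|\ge\rho_{j+1}-\rho_j$. By Eq.~(\ref{margin}), a small fixed $|\bm\eta|$ makes this amplitude exponentially small in $1/\hbar$, also in the $L^2$ norm over such $q$. Integrating over $p$ as before gives
\begin{equation}
\label{leak}
\|(1-\Pi_{j+1})\mathcal V_j\|\le Ce^{-c/\hbar}.
\end{equation}

Finally, put $\Phi_0=\Phi$ and $\Phi_j=\mathcal V_j\Phi_{j-1}$. Since the $\mathcal U_j$ are contractions,
\begin{equation}
\begin{split}
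\|\chi(T)-\Phi_J\|_2\le\sum_{j=1}^J\Big[&\|(\mathcal U_j\Pi_j-\mathcal V_j)\Phi_{j-1}\|_2\\
&+\|(1-\Pi_j)\Phi_{j-1}\|_2\Big].
\end{split}
\end{equation}
We have $(1-\Pi_1)\Phi_0=0$, and the $\mathcal V_j$ are uniformly bounded by Eq.~(\ref{op}). Equations (\ref{op}) and (\ref{leak}) bound all the other terms, which proves Eq.~(\ref{second}).

\begin{thebibliography}{99}
\bibitem{Reviews} A. Di Piazza, C. M\"uller, K. Z. Hatsagortsyan, and C. H. Keitel, Rev. Mod. Phys. \textbf{84}, 1177 (2012); A. Fedotov \emph{et al.}, Phys. Rep. \textbf{1010}, 1 (2023).
\bibitem{SLAC} C. Bula \emph{et al.}, Phys. Rev. Lett. \textbf{76}, 3116 (1996); D. L. Burke \emph{et al.}, Phys. Rev. Lett. \textbf{79}, 1626 (1997).
\bibitem{LUXE} H. Abramowicz \emph{et al.}, Eur. Phys. J. Spec. Top. \textbf{230}, 2445 (2021).
\bibitem{Volkov} D. M. Volkov, Z. Phys. \textbf{94}, 250 (1935).
\bibitem{DP14} A. Di Piazza, Phys. Rev. Lett. \textbf{113}, 040402 (2014), arXiv:1310.7856.
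\bibitem{DP15} A. Di Piazza, Phys. Rev. A \textbf{91}, 042118 (2015), arXiv:1501.06475.
\bibitem{DP1617} A. Di Piazza, Phys. Rev. Lett. \textbf{117}, 213201 (2016); Phys. Rev. A \textbf{95}, 032121 (2017).
\bibitem{DP21} A. Di Piazza, Phys. Rev. D \textbf{103}, 076011 (2021), arXiv:2102.06692.
\bibitem{Torgrimsson} G. Torgrimsson, arXiv:2612.45277.
\bibitem{Eikonal} S. J. Wallace, Ann. Phys. (N.Y.) \textbf{78}, 190 (1973); T. Altinoluk, N. Armesto, G. Beuf, and A. Moscoso, arXiv:1505.01400; T. Altinoluk and G. Beuf, arXiv:2109.01620; P. Agostini, arXiv:2307.13573.
\bibitem{Special} T. Adamo, A. Ilderton, and A. Noble, arXiv:2605.14751; P. Copinger, J. P. Edwards, and K. Rajeev, arXiv:2603.28665.
\bibitem{HighEnergy} H. T. Ito, Publ. RIMS Kyoto Univ. \textbf{34}, 355 (1998); I. Naumkin and R. Weder, arXiv:1312.0623.
\bibitem{Semiclassical} J. Bolte and S. Keppeler, arXiv:quant-ph/9811025; A. Khochman, arXiv:math/0610622, Appendix A; H. Wu, Z. Huang, S. Jin, and D. Yin, arXiv:1205.0543. The formal expansion goes back to S. I. Rubinow and J. B. Keller, Phys. Rev. \textbf{131}, 2789 (1963).
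\bibitem{CH} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II (Interscience, New York, 1962).
\bibitem{Goursat} L. H\"ormander, J. Funct. Anal. \textbf{93}, 270 (1990); D. H\"afner and J.-P. Nicolas, arXiv:0903.0515.
\bibitem{Optimal} J. Sj\"ostrand, Ast\'erisque \textbf{95}, 1 (1982); G. A. Hagedorn and A. Joye, Commun. Math. Phys. \textbf{207}, 439 (1999).
\bibitem{Fujiwara} D. Fujiwara, J. Analyse Math. \textbf{35}, 41 (1979).
\bibitem{KS} J. B. Kogut and D. E. Soper, Phys. Rev. D \textbf{1}, 2901 (1970).
\end{thebibliography}

\end{document}
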